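\documentclass{amsart}
\usepackage{amssymb,mathtools}

\newtheorem{mainthm}{Theorem}
\renewcommand\themainthm{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exple}[thm]{Example}

\newcommand\Mod{\mathbf{Mod}}
\newcommand\Braid{\mathbf{Braid}}
\newcommand\ord{\operatorname{ord}}
\newcommand\wtord{\widetilde{\operatorname{ord}}}
\newcommand\wt{\widetilde}
\newcommand\wh{\widehat}
\newcommand\Iso{\mathcal I}
\newcommand\Tr{\mathcal E}
\newcommand\Z{\mathbb Z}
\newcommand\R{\mathbb R}

\begin{document}
\title{Portraits of bisets as configurations in the universal cover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Let $f$ be a branched covering between orbispheres. Bartholdi and
  Dudko showed that the ways of adding marked points to $f$ are
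  classified, up to ``knitting'' braids, by portraits of bisets, and
  they deduced a Birman exact sequence for mapping class bisets.

  We give a short proof. A portrait is a finite configuration of
  points in the universal cover. The homeomorphisms isotopic to the
  identity act transitively on configurations, and the stabilizer is
  the knitting group. We also shorten the proof of the main
  application, which describes conjugacy classes and centralizers of
  geometric maps with extra marked points.
\end{abstract}
\maketitle

\section{Introduction}
A \emph{Thurston map} is a branched self-covering $f$ of the sphere
whose critical values lie in a finite invariant set $A$. Up to isotopy
rel $A$ it is determined by its \emph{biset} $B(f)$, a set of homotopy
classes of paths on which a fundamental group acts from both sides.
The main result of Bartholdi and Dudko in~\cite{BD3} says what must be
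added to $B(f)$ in order to record further marked points: a finite
family of subsets, called a \emph{portrait of bisets}.

We prove their theorem by an orbit--stabilizer argument. Let $\pi$ be
the universal covering map of the orbisphere. Then $B(f)$ is the fibre
of $f\circ\pi$ above the basepoint, and the subsets that make up a
portrait correspond to points of its fibres above marked points. It
only remains to move these points by an isotopy.

\subsection{Portraits of bisets}
The theorem is not specific to self-maps. Consider orbispheres marked
by $C$ and $A$, with fundamental groups $H$ and $G$, and an orbisphere
$H$-$G$-biset $B$. Mark additional finite sets $E$ and $D$, and
prescribe the map $f_*\colon C\sqcup E\to A\sqcup D$ on marked
points. A braid on $E$ or $D$ is \emph{knitting} if each strand, taken
alone, is null-homotopic in the orbisphere. Let $\Sigma$ be the group
of permutations of $E$ that preserve $f_*$.

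\begin{mainthm}[= Theorem~\ref{thm:main}; {\cite[\S2.6]{BD3}}]\label{A}
  Every portrait of bisets in $B$ is induced by an orbisphere biset
  above $B$ with marked sets $C\sqcup E$ and $A\sqcup D$, and that
  biset is unique up to knitting. This correspondence is a congruence
  of $(H^E\rtimes\Sigma)$-$G^D$-bisets.
\end{mainthm}

We write $M(f)$ for the mapping class biset of $f$. For self-maps,
Theorem~\ref{A} takes the following two forms.

\begin{maincor}[= Corollary~\ref{cor:birman}; {\cite[Theorem~B]{BD3}}]
  Let $\wt f$ be obtained from $f\colon(S^2,A)\to(S^2,A)$ by marking
  one more fixed point. Above the Birman exact sequence of groups
  there is an exact sequence of bisets
  \[\bigsqcup_{f'\in M(f)}B(f')\hookrightarrow M(\wt f)\twoheadrightarrow M(f).\]
\end{maincor}

\begin{maincor}[= Corollary~\ref{cor:dyn}; {\cite[Theorem~C]{BD3}}]
  Conjugacy classes of portraits in an orbisphere $G$-$G$-biset $B$
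  correspond bijectively to bisets above $B$, taken up to knitting and
  to conjugation by braids on $D$.
\end{maincor}

\subsection{Geometric maps}
For expanding maps, and for quotients of hyperbolic torus
endomorphisms, knitting can be undone by conjugation.

\begin{mainthm}[= Theorem~\ref{thm:geom}; {\cite[Theorem~E]{BD3}}]\label{D}
  Let $\wt f$ be a geometric map of degree $>1$, and let $f$ be
  obtained by erasing some marked points. The biset $B(f)$ with its
  induced portrait is a complete conjugacy invariant of $\wt f$. The
  portrait has trivial centralizer, and the centralizer of $\wt f$
  embeds with finite index in that of $f$, as the stabilizer of the
  conjugacy class of the portrait.
\end{mainthm}

We do not discuss the algorithms of~\cite{BD3} or their complexity.

\subsection{Historical remarks}
The four statements above, and the notions of portrait and of knitting,
are due to Bartholdi and Dudko. Their proof of Theorem~\ref{A} first
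lifts point-pushes arc by arc, shows that the mapping class biset is
left-free, and shows that its quotient by knitting is inert. It then
reduces to $D=\emptyset$, passes to an auxiliary map marked by all of
$f^{-1}(A)$, and corrects that map in two stages. We keep from it the
idea of pushing $E$ to suitable preimages. In the universal cover a
single push does the job for all types of marked points, no reduction
is needed, and the behaviour of knitting under lifting comes out as a
consequence. No result of~\cite{BD3} is assumed.

Bisets are related to universal covers in~\cite{Nek} and
in~\cite[\S3]{BD3}. Lemma~\ref{lem:iso} combines Kameyama's
theorem~\cite{Kam}, extended to orbispheres in~\cite{BD2}, with the
absence of automorphisms from~\cite[Proposition~A]{BD3}; the use of
Baer's theorem in its proof follows~\cite[\S3.3]{BD3}. The space in
Lemma~\ref{lem:trans} is an orbit configuration space, and its relation
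to braids with null-homotopic strands is well known, see~\cite{CKX}.
For one extra point, the universal cover appears as the Bers
fibre~\cite{Bers}. Prochorov~\cite{Pro} uses that fibre to decide when a
marked map is realizable, a question also treated in~\cite{SY}.

For Theorem~\ref{D} we remove knitting by repeated lifting, as
in~\cite{BD3}; this iteration goes back to~\cite{BN}. An elementary
remark on lattices replaces the Diophantine estimate
of~\cite{BD3}. For the index we use homotopy shadowing~\cite{IS}, as
they do, but we need neither contracting bisets nor local groups. For
torus maps the finiteness of the index is also noted
in~\cite[\S4]{RSY}.

\subsection{Notations}\label{ss:not}
An \emph{orbisphere} $Y=(S^2,C,\ord)$ is given by a finite set
$C\subset S^2$ and a map $\ord\colon C\to\{2,3,\dots,\infty\}$, extended
by $1$ outside $C$. Its group $H=\pi_1(Y,\dagger)$ is the quotient of
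$\pi_1(S^2\setminus C,\dagger)$ by the $\ord(c)$-th powers of the loops
around the points $c$ of finite order. Similarly $X=(S^2,A,\ord)$ has
group $G=\pi_1(X,*)$. As in~\cite{BD3} we assume $\#A,\#C\ge3$.

An \emph{orbisphere map} $f\colon Y\to X$ is an orientation-preserving
branched covering with $\ord(p)\deg_p(f)\mid\ord(f(p))$ for all
$p\in S^2$. Thus $A$ contains $f(C)$ and the critical values. An
\emph{orbisphere biset} is the biset of such a map. We put
$\wt C=C\sqcup E$ and $\wt A=A\sqcup D$; these sets avoid the respective
basepoints.

Juxtaposition of maps is read from left to right, so
$ufw=w\circ f\circ u$, and $\#$ is concatenation of paths. We write
$\Mod(S^2,C)$ for the pure mapping class group, and $\Iso(C)$ for the
group of homeomorphisms isotopic to the identity rel $C$. The
\emph{track} of $p$ under an isotopy $(u_t)$ is the path
$t\mapsto u_t(p)$. Maps $f,g$ are \emph{isotopic rel $C$} if $g=uf$ for
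some $u\in\Iso(C)$. For $w\in\Iso(A)$, lifting an isotopy from the
identity to $w$ produces $w^f\in\Iso(f^{-1}(A))$ with $fw=w^ff$.

Apart from covering space theory, Theorem~\ref{A} uses three classical
facts.
\begin{itemize}
\item[(U)] \emph{Uniformization}~\cite[Appendix~E]{Mil}. There is a
  universal cover $\pi\colon\wh Y\to S^2$, where $\wh Y$ is the round
  sphere, the Euclidean plane, or the hyperbolic plane with its cusps
  added. The group $H$ acts faithfully on $\wh Y$ as a discrete group
  of orientation-preserving isometries, and $\pi$ is the quotient
  map. So an element $h\ne1$ fixes at most two points of $\wh Y$, and
  at most one if $H$ is infinite.
\item[(I)] \emph{Isotopy extension}~\cite{Bir},
  \cite[\S\S4.2, 9.1]{FM}. Restriction to $E$ is a fibration from
  $\Iso(C)$ to the space of injections $E\to S^2\setminus C$. So every
  motion of $E$ extends to an isotopy, and an isotopy from the identity
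  that moves $E$ along a contractible loop of injections ends in
  $\Iso(\wt C)$.
\item[(B)] \emph{Baer's theorem}~\cite[Theorem~5.14.1]{ZVC},
  \cite{MH}. The natural map $\Mod(S^2,C)\to\operatorname{Out}(H)$ is
  injective. (If $H$ is finite then $\#C=3$ and $\Mod(S^2,C)=1$.)
\end{itemize}

\section{Forgetful maps}
A path that starts at $\dagger$ and avoids $C$, except perhaps at its
end, represents a point of $\wh Y$, and $H$ acts by preconcatenation.

Fix for each $c\in\wt C$ a \emph{leg} $m_c$: a path from $\dagger$ to
$c$ that meets $\wt C$ only at its end. Let $\wh c\in\wh Y$ be the point
it represents, and let $H_c$ be the stabilizer of $\wh c$. This group is
generated by the loop that follows $m_c$ and circles $c$, and it is
trivial for $c\in E$. Fix in the same way legs $\ell_a$ and groups
$G_a\le G$ for $a\in\wt A$. Every ``portrait of groups''
of~\cite{BD3} arises from a choice of legs.

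\subsection{Braids and knitting}
Given $u\in\Iso(C)$, lift an isotopy from the identity to $u$. This
gives a lift $\wh u\colon\wh Y\to\wh Y$ of $u$, which prolongs a path by
the track of its endpoint. It commutes with $H$ and fixes $\pi^{-1}(C)$
pointwise. By~(U) no other lift of $u$ fixes $\pi^{-1}(C)$ pointwise, so
$\wh u$ depends only on $u$, and $u\mapsto\wh u$ is an action of
$\Iso(C)$.

A \emph{configuration} is a family $(y_e)_{e\in E}$ in $\wh Y$ whose
projections $\pi(y_e)$ are distinct and lie outside $C$. An example is
$(\wh e)_{e\in E}$.

\begin{lem}\label{lem:trans}
  The group $\Iso(C)$ acts transitively on configurations.
\end{lem}
\begin{proof}
  The configurations form the complement, in the connected manifold
  $(\wh Y\setminus\pi^{-1}(C))^E$, of the locally finite family of
  codimension-$2$ submanifolds $\{y_e=hy_{e'}\}$ with $e\ne e'$ and
  $h\in H$. Hence $(\wh e)$ can be joined to any $(y_e)$ by a path of
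  configurations. Its projection is a motion of $E$, which by~(I)
  extends to an isotopy ending at some $u$. Then $\wh u(\wh e)=y_e$ for
  all $e$.
\end{proof}

Fix from now on an orbisphere map $f\colon Y\to X$ and an extension
$f_*\colon\wt C\to\wt A$ of $f|_C$. Recall that $\Sigma$ consists of the
permutations $\sigma$ of $E$ with $f_*\circ\sigma=f_*$. Let
$\Braid^*(E)$ be the group of those $v\in\Iso(C)$ that permute $E$ by an
element of $\Sigma$, modulo $\Iso(\wt C)$. For such a $v$ define
\begin{equation}\label{eq:E}
  \Tr(v)=\big((h_e)_{e\in E},v|_E\big)\in H^E\rtimes\Sigma,
  \qquad\text{where }\wh v(\wh e)=h_e\,\wh{v(e)}.
\end{equation}
In other words $h_e=m_e\#(\text{track of }e)\#m_{v(e)}^{-1}$. The map
$\Tr$ is a homomorphism, and it is onto by Lemma~\ref{lem:trans}. Its
kernel is by definition the \emph{knitting group} $K_E$. Therefore
\begin{equation}\label{eq:stab}
  v\in\Iso(C)\text{ is knitting}\iff
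  \wh v(\wh e)=\wh e\text{ for all }e\in E.
\end{equation}
On $X$ we only use the pure braid group
$\Braid(D)=\ker(\Mod(S^2,\wt A)\to\Mod(S^2,A))$, with the analogous
surjection $\Tr\colon\Braid(D)\to G^D$ and its kernel $K_D$.

\subsection{Portraits of bisets}\label{ss:portraits}
The biset of $f$ consists of the homotopy classes in $Y$ of paths from
$\dagger$ to $f^{-1}(*)$. That is,
\[B(f)=(f\circ\pi)^{-1}(*)\subset\wh Y.\]
The group $H$ acts on the left by deck transformations. Above
$S^2\setminus A$ the map $f\circ\pi$ is a connected covering, and the
right action of $G$ is its monodromy.

\begin{defn}[Portraits of bisets~\cite{BD3}]\label{def:portrait}
  A \emph{portrait} in $B(f)$ is a family $(B_c)_{c\in\wt C}$, in which
  $B_c$ is an $H_c$-invariant $G_{f_*(c)}$-orbit, such that
  $HB_c\ne HB_{c'}$ whenever $c\ne c'$ and $f_*(c)=f_*(c')$. Its degree
  $\deg(c)$ at $c$ is the number of $H_c$-orbits in $B_c$.
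\end{defn}

The groups $H^E\rtimes\Sigma$ and $G^D$ act on portraits. An element
$(h,\sigma)$ on the left and an element $\gamma$ on the right replace
$B_e$ by $h_eB_{\sigma(e)}\gamma_{f_*(e)}$ for every $e\in E$, where
$\gamma_a=1$ for $a\in A$.

For $a\in\wt A$ and $b\in B(f)$, let $\lambda_a(b)$ be the endpoint of
the lift of $\ell_a$ through $f\circ\pi$ that starts at $b$. This
induces an $H$-equivariant bijection
\begin{equation}\label{eq:dict}
  B(f)/G_a\longrightarrow(f\circ\pi)^{-1}(a),
\end{equation}
because both sides list the components of the preimage of a small
punctured disk around $a$.

We may thus write $B_c=\lambda_{f_*(c)}^{-1}(y_c)$ for a unique point
$y_c$ above $f_*(c)$. The $H_c$-invariance of $B_c$ says that $H_c$ fixes
$y_c$. If $H$ is infinite, then~(U) forces
\begin{equation}\label{eq:min}
  y_c=\wh c\quad\text{for all }c\in C.
\end{equation}
The family $(B_c)_{c\in C}$ given by~\eqref{eq:min} is the \emph{minimal
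portrait} of $B(f)$. For infinite $H$ it is therefore part of every
portrait, and it is preserved by isomorphisms of bisets. For finite $H$
we make these two properties part of the definitions. This agrees with
the geometric description of minimal portraits in~\cite{BD3}, and
Example~\ref{ex:finite} shows that such a convention is necessary.

\begin{lem}\label{lem:dict}
  Portraits in $B(f)$ correspond bijectively to configurations $(y_e)$
  with $f(\pi(y_e))=f_*(e)$ for all $e\in E$. Moreover
  $\deg(c)=\deg_{\pi(y_c)}(f)$ for all $c\in\wt C$.
\end{lem}
\begin{proof}
  By~\eqref{eq:dict}, the condition on the sets $HB_c$ says that the
  points $\pi(y_c)$, $c\in\wt C$, are distinct. In view
  of~\eqref{eq:min}, this says that $(y_e)_{e\in E}$ is a
  configuration. The stabilizer of $y_c$ is then $H_c$, so the
  $H_c$-orbits in $B_c$ correspond to the $f$-lifts of $\ell_{f_*(c)}$
  that end at $\pi(y_c)$. There are $\deg_{\pi(y_c)}(f)$ of these.
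\end{proof}

From now on we identify a portrait with its configuration.

\subsection{Isomorphisms of bisets}
\begin{lem}\label{lem:iso}
  Let $g\colon Y\to X$ be an orbisphere map that agrees with $f$ on
  $C$. At most one homeomorphism $u$ fixes $C$ pointwise and satisfies
  $g=uf$. The isomorphisms $B(g)\to B(f)$ are exactly the restrictions
  of the maps $\wh u$ with $u\in\Iso(C)$ and $g=uf$. Such an isomorphism
  carries a portrait $(y_e)$ to $(\wh u(y_e))$.
\end{lem}
\begin{proof}
  Two such homeomorphisms differ by a deck transformation of $f$. It is
  conformal for a complex structure pulled back through $f$, and it
  fixes three points, so it is the identity.

  If $g=uf$ with $u\in\Iso(C)$, then $f\circ\pi\circ\wh u=g\circ\pi$.
  So $\wh u$ respects path lifting, hence the right action and the maps
  $\lambda_a$. It also commutes with $H$ and fixes $\wh c$ for
  $c\in C$. It is therefore an isomorphism, and acts on portraits as
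  stated.

  Conversely, an isomorphism $B(g)\to B(f)$ respects monodromy, so it
  extends uniquely to an isomorphism $U$ between the coverings
  $g\circ\pi$ and $f\circ\pi$ of $S^2\setminus A$. By uniqueness $U$
  commutes with $H$. It thus descends, after filling in punctures, to an
  orientation-preserving homeomorphism $u$ of $S^2$ with $g=uf$. Extend
  $U$ to the fibres above $A$ by~\eqref{eq:dict}. Since minimal
  portraits are preserved, $U$ fixes $\pi^{-1}(C)$ pointwise, and $u$
  fixes $C$. As $u$ has a lift commuting with $H$, it is trivial in
  $\operatorname{Out}(H)$. So $u\in\Iso(C)$ by~(B), and $U=\wh u$.
\end{proof}

In particular, isotopy classes of maps and isomorphism classes of bisets
are interchangeable, and isomorphic bisets are canonically identified.

\subsection{Main result}
Choose orders $\wtord$ on $\wt C$ and $\wt A$ that are multiples of
$\ord$. They define orbispheres $\wt Y,\wt X$ with groups
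$\wt H,\wt G$. Call degrees $(\deg(c))_{c\in\wt C}$ \emph{compatible} if
$\wtord(c)\deg(c)\mid\wtord(f_*(c))$ for all $c$.

Let $g\colon Y\to X$ be an orbisphere map with $g|_{\wt C}=f_*$ and with
compatible local degrees. Then $g$ is also an orbisphere map
$\wt Y\to\wt X$, since $\deg_p(g)\mid\ord(g(p))\mid\wtord(g(p))$ for
$p\notin\wt C$. As such it has an $\wt H$-$\wt G$-biset $\wt B(g)$, which
we say lies \emph{above} $B(g)$. The forgetful map
\[\wt B(g)\to B(g)=H\otimes_{\wt H}\wt B(g)\otimes_{\wt G}G\]
sends a path to its class in $Y$, and the image of the minimal portrait
of $\wt B(g)$ is the \emph{induced portrait} $P(g)$.

By~\eqref{eq:min} for $\wt Y$, that minimal portrait is given by the legs
$m_c$. So $P(g)$ is simply the configuration $(\wh e)$, read in
$B(g)$. If $g=uf$ with $u\in\Iso(C)$, then Lemma~\ref{lem:iso} gives
\begin{equation}\label{eq:key}
  P(uf)=(\wh u(\wh e))_{e\in E}\qquad\text{read in }B(f).
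\end{equation}

The \emph{mapping class biset} $M(f)$ is the set of isotopy classes rel
$C$ of the maps $\phi f\psi$ with $\phi\in\Mod(S^2,C)$ and
$\psi\in\Mod(S^2,A)$. Let $M^*$ be the set of isotopy classes rel $\wt C$
of the maps $g$ that represent an element of $M(f)$ and satisfy
$g|_{\wt C}=f_*$. It is a $\Braid^*(E)$-$\Braid(D)$-biset. Neither $M^*$
nor $P(g)$ depends on $\wtord$. To view all elements of $M^*$ as bisets
one enlarges the orders, as in~\cite{BD3}, say to $\wtord\equiv\infty$.

\begin{thm}\label{thm:main}
  Let $B=B(f)$ be an orbisphere biset.
  \begin{enumerate}
  \item Every portrait in $B$ with compatible degrees is induced by an
    orbisphere $\wt H$-$\wt G$-biset $\wt B(g)$ above $B$.
  \item Two bisets $\wt B(g),\wt B(g')$ above $B$ induce the same
    portrait if and only if $g'=kg$ for a knitting homeomorphism $k$.
    Composing on the right with $K_D$ does not change the portrait
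    either.
  \item The map $g\mapsto(B(g),P(g))$ induces a bijection
    \[K_E\backslash M^*/K_D\longrightarrow
      \bigsqcup_{f'\in M(f)}\{\text{portraits in }B(f')\}.\]
    It is a congruence of bisets, with respect to the isomorphisms
    $\Braid^*(E)/K_E\cong H^E\rtimes\Sigma$ and $\Braid(D)/K_D\cong G^D$
    induced by $\Tr$.
  \end{enumerate}
\end{thm}
\begin{proof}
  Let $(y_e)$ be a portrait in $B$. By Lemma~\ref{lem:trans} there is
  $u\in\Iso(C)$ with $\wh u(\wh e)=y_e$ for all $e$. By
  Lemma~\ref{lem:dict}, the map $g=uf$ restricts to $f_*$ and has the
  degrees of the portrait. By~\eqref{eq:key} it induces that portrait.
  This proves the first claim.

  If $\wt B(g),\wt B(g')$ lie above $B$, then $g=uf$ and $g'=kuf$ for
  unique $u,k\in\Iso(C)$, by Lemma~\ref{lem:iso}. By~\eqref{eq:key} the
  two portraits agree precisely when $\wh k(\wh e)=\wh e$ for all $e$,
  and by~\eqref{eq:stab} this means that $k$ is knitting. Applying all
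  this to every $f'\in M(f)$, we obtain a bijection from
  $K_E\backslash M^*$ to the disjoint union in the third claim.

  It remains to compare the actions. Take $g\in M^*$,
  $v\in\Braid^*(E)$ and $w\in\Braid(D)$, and read all portraits in
  $B(g)$. We claim that
  \begin{equation}\label{eq:equiv}
    \begin{aligned}
      P(vg)&=(\wh v(\wh e))_{e\in E}=\Tr(v)\cdot P(g),\\
      P(gw)&=(\wh{w^g}(\wh e))_{e\in E}=P(g)\cdot\Tr(w).
    \end{aligned}
  \end{equation}
  The left equalities are~\eqref{eq:key}, because $gw=w^gg$. The upper
  right one is~\eqref{eq:E}. For the last one, note that the track of
  $e$ under $w^g$ is a $g$-lift of the track $\tau$ of $g(e)$ under $w$.
  If $g(e)\in A$ it is constant, as required. If $g(e)=d\in D$, write
  $\wh e=\lambda_d(b)$. Then $\wh{w^g}(\wh e)$ is the endpoint of the
  lift of $\ell_d\#\tau$ from $b$. This is $\lambda_d(b\gamma_d)$, where
  $\gamma_d=\ell_d\#\tau\#\ell_d^{-1}$ is the $d$-th entry of $\Tr(w)$.

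  In particular $K_D$ does not change portraits, so it acts trivially on
  $K_E\backslash M^*$. This completes the second and third claims.
\end{proof}

\subsection{Fibre bisets}
A sequence of bisets as below is \emph{exact}~\cite{BD3} if its last term
is left-free and is the set of orbits of the kernel groups on the middle
term, the first term being the middle one restricted to these groups.

\begin{cor}\label{cor:birman}
  Suppose that $f$ maps $E$ bijectively onto $D$, and let $\wt f$ denote
  $f$ with marked sets $\wt C,\wt A$. Then there is an exact sequence
  \[\bigsqcup_{f'\in M(f)}B(f')^E\hookrightarrow
    K_E\backslash M(\wt f)/K_D\twoheadrightarrow M(f)\]
  with kernel groups $H^E$ and $G^D$. If $\#D=1$ and all orders are
  infinite, then the middle term is $M(\wt f)$ and the underlying
  sequences of groups are Birman's.
\end{cor}
\begin{proof}
  Take $f_*=f|_{\wt C}$. Each $B_e$ is a singleton, and
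  Definition~\ref{def:portrait} puts no constraint on it. So the
  portraits in $B(f')$ form the biset $B(f')^E$, on which $G^D$ is
  transitive. By Theorem~\ref{thm:main}, each fibre of $M^*\to M(f)$ is
  a single orbit of the two braid groups. Each fibre meets $M(\wt f)$,
  because mapping classes can be isotoped to fix $E$ or $D$. Hence
  $M^*=M(\wt f)$. The biset $M(f)$ is left-free by the first claim of
  Lemma~\ref{lem:iso}. Finally, for one point and infinite orders,
  $K_E=K_D=1$ by~(I).
\end{proof}

\subsection{Conjugacy of portraits}
From now on $Y=X$ and $E=D$, with the same basepoint and legs on both
sides. A family $(\gamma_a)\in G^{\wt A}$ \emph{conjugates} a portrait by
replacing $G_a$ with $\gamma_a^{-1}G_a\gamma_a$ and $B_a$ with
$\gamma_a^{-1}B_a\gamma_{f_*(a)}$. The \emph{centralizer} of a portrait
$P$ is $\{\gamma\in G^D\mid\gamma P=P\gamma\}$.

\begin{cor}\label{cor:dyn}
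  Fix $f_*$ and compatible degrees. Taking induced portraits is a
  bijection from orbisphere $\wt G$-$\wt G$-bisets above $B$, up to
  knitting and conjugation by $\Braid(D)$, to conjugacy classes of
  portraits in $B$.
\end{cor}
\begin{proof}
  By Theorem~\ref{thm:main} it suffices to identify conjugacy classes of
  portraits with $G^D$-conjugacy classes of portraits for our fixed
  legs. Every conjugacy class contains a portrait for these legs, and a
  conjugacy between two such has $\gamma_a$ normalizing $G_a$ for
  $a\in A$. These entries can be replaced by $1$. Indeed, if $G$ is
  infinite then $\gamma_a$ fixes $\wh a$ by~(U), so it lies in $G_a$ and
  acts trivially. If $G$ is finite then $f$ is a homeomorphism by the
  Riemann--Hurwitz formula, so $f_*(D)\subseteq D$ and $\gamma_a$ affects
  no $B_d$ with $d\in D$.
\end{proof}

The group $\Mod(S^2,A)$ acts by transport of structure on bisets equipped
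with a conjugacy class of portraits. Explicitly, $(B(g)^\phi,P(g)^\phi)$
is induced by $\phi_0^{-1}g\phi_0$, for any representative $\phi_0$ of
$\phi$ that fixes $\wt A$ pointwise.

\section{Geometric maps}
Let $f\colon X\to X$ have degree $>1$ and satisfy
$f(\wt A)\subseteq\wt A$. We write $\wt f$ when $\wt A$ is marked, and put
$f_*=f|_{\wt A}$ and $P=P(f)$. Let $A^\infty\subseteq A$ be the union of
the periodic critical cycles. We assume that $f$ is
\emph{geometric}~\cite{BD3,BD4}, that is, of one of the following types.
\begin{itemize}
\item[(Exp)] The return maps at $A^\infty$ are locally conjugate to power
  maps, and $S^2\setminus A^\infty$ has a complete length metric in which
  lifting through $f$ strictly shortens non-constant rectifiable paths.
\item[(Tor)] The map $f$ is the quotient of $L(z)=Tz+q$ under
  $\rho\colon\R^2\to\R^2/\Gamma=S^2$. Here
  $\Gamma=\{z\mapsto\pm z+n\mid n\in\Z^2\}$ and $2q\in\Z^2$, and $T$ is an
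  integer matrix with $\det T>1$ and no eigenvalue $\pm1$.
\end{itemize}

In case~(Exp) we use three standard properties.
\begin{itemize}
\item[(a)] The iterated preimages of a compact subset of
  $S^2\setminus A^\infty$ remain in a compact subset of it.
\item[(b)] If a path in $S^2\setminus A^\infty$ meets $A$ at most at its
  end, the diameters of its $f^n$-lifts tend to $0$.
\item[(c)] Each iterate of $f$ has finitely many fixed points.
\end{itemize}
Property~(a) holds because $A^\infty$ is attracting. For~(b), pass to the
universal cover of the minimal orbisphere of $f$. There the branches of
$f^{-1}$ are single-valued, strictly decrease distances, and are finite in
number modulo deck transformations. By~(a) and compactness, they contract
by a uniform factor the relevant distances that lie in a given interval
$[\varepsilon,R]$. For~(c), fixed points are isolated: outside $A^\infty$,
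a geodesic between two very close ones would lift to a shorter path between
them.

In case~(Tor), the set $Q=\rho(\frac12\Z^2)$ is the post-critical set, so
$Q\subseteq A$. No eigenvalue of $T$ is a root of unity, as a non-real one
has modulus $\sqrt{\det T}$. A point $z$ above a preperiodic point has
$(T^j\pm1)T^iz$ rational for some $i\ge0$ and $j\ge1$, and is therefore
rational. Hence
\begin{equation}\label{eq:lattice}
  \rho^{-1}(\wt A)\subseteq\Lambda\coloneqq\tfrac1s\Z^2
  \quad\text{for some integer }s\ge1.
\end{equation}

\subsection{Lifting braids}
For $w\in\Iso(A)$ put $w^{(0)}=w$ and $w^{(n+1)}=(w^{(n)})^f$.

\begin{lem}\label{lem:shrink}
  Let $w\in\Braid(D)$ be such that $\Tr(w)$ centralizes $P$. Then every
  $w^{(n)}$ lies in $\Braid(D)$ and satisfies $\Tr(w^{(n)})=\Tr(w)$, and
  $w^{(n)}$ is the trivial braid for large $n$.
\end{lem}
\begin{proof}
  By~\eqref{eq:equiv} we have $\wh{w^{(1)}}(\wh d)=\wh w(\wh d)$ for all
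  $d\in D$. The first two claims follow by induction.

  The track of $d$ under $w^{(n)}$ is thus a loop at $d$. It is an
  $f^n$-lift of the track of $f^n(d)$ under $w$, and is constant if
  $f^n(d)\in A$. By~(I) it suffices to show that, for large $n$, these
  loops lie in pairwise disjoint disks in $S^2\setminus A$. In case~(Exp)
  this follows from~(b).

  In case~(Tor), choose a round disk $V$ centred at $0$ such that, for
  every $z\in\rho^{-1}(\wt A)$, the lift from $z$ of the track of $\rho(z)$
  under $w$ lies in $z+V$. The corresponding lift for $w^{(n)}$ then lies
  in the ellipse $z+T^{-n}V$.

  The matrix $T$ restricts to an automorphism of the group
  $\bigcap_nT^n\Lambda$. This group cannot have rank $2$, since
  $\det T>1$, nor rank $1$, since $\pm1$ are not eigenvalues. So it is
  trivial. As the $T^n\Lambda$ decrease and $\Lambda\cap2V$ is finite, we
  get $T^n\Lambda\cap2V=\{0\}$ for large $n$. The ellipses $z+T^{-n}V$ with
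  $z\in\Lambda$ are then pairwise disjoint. They are permuted by $\Gamma$,
  so by~\eqref{eq:lattice} those centred above $D$ project to the required
  disks.
\end{proof}

\subsection{Conjugacy and centralizers}
Let $Z(f)\le\Mod(S^2,A)$ and $Z(\wt f)\le\Mod(S^2,\wt A)$ consist of the
classes that commute with $f$ up to isotopy rel $A$ and rel $\wt A$
respectively.

\begin{thm}\label{thm:geom}
  Let $f$ be geometric of degree $>1$, and let $g\colon X\to X$ be an
  orbisphere map with $g(\wt A)\subseteq\wt A$. Then $\wt f$ and $\wt g$
  are conjugate under $\Mod(S^2,\wt A)$ if and only if there is
  $\phi\in\Mod(S^2,A)$ such that $B(f)^\phi\cong B(g)$ and $P^\phi$ is
  conjugate to $P(g)$.

  The centralizer of $P$ is trivial. The forgetful map $Z(\wt f)\to Z(f)$
  is injective. Its image is
  $\{\phi\in Z(f)\mid P^\phi\text{ is conjugate to }P\}$, and has finite
  index in $Z(f)$.
\end{thm}
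\begin{proof}
  \emph{Conjugacy.} The condition is clearly necessary. If it holds, then
  by Corollary~\ref{cor:dyn} conjugation by some lift of $\phi^{-1}$ turns
  $\wt g$ into $k\wt f$ with $k$ knitting. Now $k^{-1}(kf)k=k^{(1)}f$.
  Repeating this and applying Lemma~\ref{lem:shrink}, we see that a
  knitting element conjugates $k\wt f$ to $\wt f$. So a lift of $\phi$
  conjugates $\wt f$ to $\wt g$. The case $g=f$ identifies the image of
  $Z(\wt f)$.

  \emph{Centralizers.} Since $\Tr$ is onto, Lemma~\ref{lem:shrink} shows
  that $P$ has trivial centralizer. Suppose $w\in Z(\wt f)\cap\Braid(D)$.
  Then $\Tr(w)$ centralizes $P$ by~\eqref{eq:equiv}. Moreover $wf$ is
  isotopic rel $\wt A$ to $fw=w^{(1)}f$, so $w=w^{(1)}$ in $\Braid(D)$ by
  the first claim of Lemma~\ref{lem:iso}. Hence $w=w^{(n)}$ for all $n$,
  and $w=1$.

  \emph{Finite index in case \textup{(Tor)}.} Erasing $A\setminus Q$ is
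  injective on centralizers, as just shown, so we may assume $A=Q$. Every
  class in $\Mod(S^2,Q)$ is induced by a matrix
  $N\in\operatorname{SL}_2(\Z)$, unique up to sign~\cite[\S2.2.5]{FM}. If
  the class lies in $Z(f)$, then $N\circ L\circ N^{-1}$ covers $uf$ for
  some $u\in\Iso(Q)$, so it equals $L\circ\wh u$ up to an element of
  $\Gamma$. Here $\wh u$ is the lift of $u$ to $\R^2$ that fixes
  $\frac12\Z^2$ pointwise. It is thus affine, hence the identity, and the
  map induced by $N$ commutes with $f$. If $N\equiv1\pmod s$, this map
  also fixes $\wt A$ pointwise by~\eqref{eq:lattice}. Such $N$ form a
  subgroup of finite index.

  \emph{Finite index in case \textup{(Exp)}.} We show that the portraits
  $P^\phi$ with $\phi\in Z(f)$ fall into finitely many conjugacy classes.
  Represent $\phi$ by $\phi_0$ fixing $\wt A$, and write
  $\phi_0\circ f\circ\phi_0^{-1}=f\circ u_1$ for an isotopy $(u_t)$ rel $A$
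  starting at the identity. Put $\phi_t=u_t\circ\phi_0$ for $t\le1$.
  Repeated lifting extends this to an isotopy $(\phi_t)_{t\ge0}$ rel $A$
  with $\phi_t\circ f=f\circ\phi_{t+1}$. The tracks $r_a(t)=\phi_t(a)$
  satisfy
  \[f(r_a(t+1))=r_{f(a)}(t)\qquad\text{for }a\in\wt A.\]
  If the orbit of $a$ meets $A$, then $r_a$ is eventually constant.
  Otherwise the diameter of $r_a([n,n+1])$ tends to $0$ by~(b). So every
  accumulation point $x=(x_a)$ of $(r_a(t))_{a\in\wt A}$ as $t\to\infty$
  satisfies $f(x_a)=x_{f(a)}$. By~(c) these equations have finitely many
  solutions. The accumulation set is connected, so it is a single point
  $x$, and we put $r_a(\infty)=x_a$.

  We claim that $x_d\notin A$ for $d\in D$. This is clear if $r_d$ is
  eventually constant. Otherwise the orbit of $d$ stays in $D$, and by~(a)
  the finitely many paths $\phi_0^{-1}\circ r_{f^n(d)}$ avoid $A^\infty$.
  The path $\phi_n^{-1}\circ r_d|_{[n,\infty]}$ is an $f^n$-lift of
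  $\phi_0^{-1}\circ r_{f^n(d)}$. If $x_d$ were in $A$, it would join $d$ to
  $x_d$ for every $n$, contradicting~(b).

  Finally, $x$ determines the conjugacy class of $P^\phi$.
  By~\eqref{eq:key}, this portrait is represented by the paths
  $\ell_d\#r_d|_{[0,1]}$. Suppose $\phi'\in Z(f)$ has tracks $r'_d$ with the
  same limit $x$. By the claim, the loops
  $\gamma_d=\ell_d\#r_d\#(r'_d)^{-1}\#\ell_d^{-1}$ define an element
  $\gamma\in G^D$. Then $\gamma P^{\phi'}=P^\phi\gamma$, because both sides
  are represented by the paths
  $\ell_d\#r_d\#(r'_d|_{[1,\infty]})^{-1}$.
\end{proof}

\section{Examples}
We end with two examples. They explain the two places where our statements
spell out more than those of~\cite{BD3}.

\begin{exple}[Finite groups]\label{ex:finite}
  Let $f$ be the identity of the $(2,2,2)$-orbisphere, with
  $D=E=\emptyset$. Then $B(f)=G=(\Z/2)^2$, and $M^*$ is a point.
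  Definition~\ref{def:portrait} alone lets each $B_c$ be either coset of
  $G_c$, because a rotation of the sphere has two fixed points. This gives
  eight portraits, while the bare biset has only four automorphisms. So
  the third claim of Theorem~\ref{thm:main} would fail
  without~\eqref{eq:min}. The issue never arises for self-maps of degree
  $>1$, whose groups are infinite.
\end{exple}

\begin{exple}[A marked fixed point]
  Let $f(z)=z^2-1$ and $A=\{0,-1,\infty\}$, with infinite orders, and mark
  one more fixed point. Then $M(f)$ is a point and knitting is trivial, so
  $M(\wt f)\cong B(f)$. Isomorphism classes of bisets above $B(f)$
  correspond to \emph{elements} of $B(f)$. To obtain conjugacy classes of
  portraits one must also conjugate by braids, as in
  Corollary~\ref{cor:dyn}; this is left implicit in~\cite[Theorem~C]{BD3}.
\end{exple}

\end{document}
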